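\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[Huppert's conjecture for $\PSL_4(q)$]{A short proof of Huppert's conjecture for $\PSL_4(q)$, $q\geq 13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Tong-Viet and Wakefield proved that a finite group with the same set of character degrees as $\PSL_4(q)$, $q\geq13$, is the direct product of $\PSL_4(q)$ and an abelian group. We give a short proof of their theorem. An elementary count of conjugacy classes replaces the analysis of maximal subgroups, and no computer-generated lists of degrees of $\SL_4(q)$ or $\PGL_4(q)$ are needed.
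\end{abstract}

\maketitle

\section{Statement of the result}

For a finite group $G$, write $\cd(G)$ for the set of degrees of its irreducible complex characters. An abelian direct factor does not affect this set. Huppert~\cite{Huppert} conjectured that for simple groups this is the only ambiguity:
\begin{quote}
\emph{a finite group with the same degree set as a nonabelian simple group $H$ has the form $H\times A$ with $A$ abelian.}
\end{quote}
The conjecture is known for the alternating groups~\cite{BTZ} and for the sporadic groups and the exceptional groups of Lie type (see~\cite{TV} and its references). The first family of Lie rank greater than two was settled by Nguyen, Tong-Viet and Wakefield~\cite{NTW}. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}\label{main}
Suppose that $G$ is a finite group with $\cd(G)=\cd(\PSL_4(q))$, where $q\geq13$ is a prime power. Then $G\cong\PSL_4(q)\times A$ for an abelian group $A$.
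\end{theorem}

Following Huppert, one first shows that $G'=G''$ and that $G$ has a chief factor $G'/M\cong H=\PSL_4(q)$. The main difficulty is then to control $M$. In~\cite{NTW} this is done by locating the inertia groups of the linear characters of $M$, using the maximal subgroups of $\PSL_4(q)$, $\PSL_3(q)$, $\PSL_2(q)$ and $\mathrm{PSp}_4(q)$. We use instead the single inequality
\[
(k(H)+1)\,b(H)^2<2|H|,
\]
where $k(H)$ is the class number and $b(H)$ the largest character degree. By Lemma~\ref{key}, it forces $M$ to be central in $G'$.

The closest earlier argument is due to Tong-Viet~\cite[Lemma~2.5]{TV}, who applied the bound $|K|\leq k(K)b(K)^2$ to extensions $K$ of exceptional groups. He estimated $k(K)$ by the deep results of Guralnick and Tiep~\cite{GT} on the non-coprime $k(GV)$-problem, and posed the corresponding step for classical groups as a problem~\cite[Problem~2.6]{TV}. Our observation is that for $\PSL_4(q)$, $q\geq 13$, a direct count of centralizers, in the manner of Gallagher~\cite{Gallagher} and Gustafson~\cite{Gustafson}, is enough.

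The other steps also become shorter. We treat automorphisms last, as in~\cite{BTZ,TV}, and obtain the degrees of $H$ from Green's description of $\Irr(\GL_4(q))$. Like~\cite{NTW}, we use the classification of finite simple groups to identify $G'/M$. However, all but three of the competing groups of Lie type are excluded by their orders, and we need neither the classification of prime power degrees nor results on Diophantine equations.

Section~\ref{prelim} contains general lemmas, and section~\ref{degrees} the required facts about $\PSL_4(q)$. We prove that $G'=G''$ in section~\ref{perfect} and identify $G'/M$ in section~\ref{simple}. In section~\ref{auto} we show that $G'$ is quasisimple and that $G/Z(G)\leq\PGL_4(q)$. Section~\ref{final} completes the proof.

\begin{notation}
All groups are finite, and we follow~\cite{Atlas,Isaacs}. A \emph{degree} of a group $K$ is a member of $\cd(K)$. The largest degree is $b(K)$, and the number of conjugacy classes is $k(K)$. For a prime $r$, the $r$-part and the $r'$-part of an integer $n$ are $n_r$ and $n_{r'}$.
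\end{notation}

\section{Preliminaries}\label{prelim}

We use the following facts from Clifford theory, often without comment.

\begin{lemma}[{\cite[Chapters~6 and~11]{Isaacs}}]\label{clifford}
Let $N\unlhd G$, and let $\chi\in\Irr(G)$ lie over $\psi\in\Irr(N)$.
\begin{enumerate}
\item[(i)] $\chi(1)/\psi(1)$ is an integer dividing $|G:N|$.
\item[(ii)] If $\chi_N=\psi$, then $\chi\beta\in\Irr(G)$ for all $\beta\in\Irr(G/N)$.
\item[(iii)] If $G/N$ is cyclic and $\psi$ has $m$ distinct $G$-conjugates, then $\chi_N$ is their sum. Exactly $|G:N|/m$ irreducible characters of $G$ lie over $\psi$, and they are the products $\chi\beta$ with $\beta\in\Irr(G/N)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{solvable}
If $G'\neq G''$, then there are a prime $r$ and a degree $t>1$ of $G$ with the following property: for every $a\in\cd(G)$ prime to $r$, some degree of $G$ is divisible by both $a$ and $t$.
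\end{lemma}

\begin{proof}
Choose a nonabelian solvable quotient $G/N$ of least order. By \cite[Lemma~12.3]{Isaacs}, for some prime $r$ it is either an $r$-group or a Frobenius group whose kernel $F/N$ is an elementary abelian $r$-group, with $|G:F|\in\cd(G)$. Let $\chi\in\Irr(G)$ have degree $a$ prime to $r$.

In the first case let $t>1$ be a degree of $G/N$. Then $\chi_N$ is irreducible and $at\in\cd(G)$. In the second case put $t=|G:F|$, and let $\psi\in\Irr(F)$ lie under $\chi$. By \cite[Theorem~12.4]{Isaacs}, either $t\psi(1)\in\cd(G)$ or $|F:N|$ divides $\psi(1)^2$. As $r\nmid\psi(1)$, the former holds, and $a$ divides $t\psi(1)$.
\end{proof}

The next argument is used for two factors in \cite[Lemma~5.5]{NTW}.

\begin{lemma}\label{copies}
Let $S^n$ be a minimal normal subgroup of $G$, with $S$ nonabelian simple. If $1_S\neq\theta\in\Irr(S)$ extends to $\Aut(S)$, then $n\theta(1)\in\cd(G)$.
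\end{lemma}

\begin{proof}
The inertia group of $\theta\times1_S\times\dots\times1_S$ is the normalizer $T$ of the first factor, and $|G:T|=n$. This character extends to $T$ through the map $T\to\Aut(S)$, and the extension induces irreducibly to $G$.
\end{proof}

The following lemma is the main point of the paper.

\begin{lemma}\label{key}
Let $H$ be a nonabelian simple group such that
\[
(k(H)+1)\,b(H)^2<2|H|.
\]
If $K$ is a perfect group with $K/M\cong H$ and $b(K)\leq b(H)$, then $M=Z(K)$.
\end{lemma}

\begin{proof}
Put $C=C_K(M)$, and suppose first that $C\leq M$. For $x\in K\setminus M$, the subgroup $C_M(x)$ is proper in $M$, so
\[
|C_K(x)|\leq|C_M(x)|\,|C_{K/M}(xM)|\leq\tfrac12|M|\,|C_{K/M}(xM)|.
\]
It follows that
\[
k(K)=\frac1{|K|}\sum_{x\in K}|C_K(x)|
\leq|M|+\frac{|M|}{2|H|}\sum_{1\neq y\in H}|C_H(y)|
=|M|\,\frac{k(H)+1}2.
\]
Hence $|K|\leq k(K)b(K)^2<|M||H|=|K|$, which is absurd.

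Thus $C\nleq M$, and $K=MC$ because $K/M$ is simple. Since $M\cap C=Z(M)$, we get $K/Z(M)\cong M/Z(M)\times H$. The first factor is abelian because $b(K)\leq b(H)$, and so is trivial because $K$ is perfect. Therefore $M\leq C$ and $K=C$. As $Z(H)=1$, this gives $M=Z(K)$.
\end{proof}

\section{Character degrees of $\PSL_4(q)$ and its covers}\label{degrees}

From now on $q=p^f\geq13$ with $p$ prime, and
\[
\Gamma=\GL_4(q),\quad L=\SL_4(q),\quad H=\PSL_4(q),\quad d=\gcd(4,q-1).
\]
Put $\Phi_1=q-1$, $\Phi_2=q+1$, $\Phi_3=q^2+q+1$, $\Phi_4=q^2+1$, and
\[
B=\Phi_2^2\Phi_3\Phi_4,\qquad X=\Phi_1^3\Phi_2\Phi_3,\qquad Y=\Phi_1^2\Phi_2^2\Phi_4.
\]
Then $d|H|=q^6\Phi_1^3B$. We also have
\begin{equation}\label{ineq}
(q+3)B<2q^4\Phi_1^3.
\end{equation}
Indeed, after division by $q^7$ the left side decreases with $q$ and the right side increases, and for $q=13$ the inequality reads $97560960<98706816$.

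By Zsigmondy's theorem~\cite{Zsigmondy}, if $e\geq3$, $v\geq2$ and $(v,e)\neq(2,6)$, then $v$ has order $e$ modulo some prime. For $i=3,4$, fix a prime $\ell_i$ modulo which $q$ has order $i$. It is odd, and among $q,\Phi_1,\dots,\Phi_4$ it divides only $\Phi_i$.

We recall Green's parametrization of $\Irr(\Gamma)$ (see~\cite{Green}, \cite[Chapter~IV]{Macdonald} and \cite[Chapters~13 and~15]{DM}). There are a bijection $g\mapsto\chi_g$ from the conjugacy classes of $\Gamma$ to $\Irr(\Gamma)$ and an isomorphism $a\mapsto\hat a$ from $\FF_q^\times$ to $\Irr(Z(\Gamma))$ with the following properties.
\begin{enumerate}
\item[(G1)] If $s$ is the semisimple part of $g$, then $\chi_g(1)$ is $|\Gamma:C_\Gamma(s)|_{p'}$ times a unipotent degree of $C_\Gamma(s)$, and all such products occur. They are listed in Table~\ref{tab}.
\item[(G2)] The linear characters are the $\chi_z$ with $z$ scalar, and $\chi_z\chi_g=\chi_{zg}$. The centre of $\Gamma$ acts in $\chi_g$ by $\widehat{\det g}$.
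\item[(G3)] Let $\sigma$ raise matrix entries to the $p$th power, and let $\tau$ be the inverse-transpose map. If $g$ has distinct eigenvalues, then $\chi_g\circ\sigma=\chi_{g^p}$ and $\chi_g\circ\tau=\chi_{g^{-1}}$.
\end{enumerate}
(In (G3), $\chi_g$ is up to sign a Deligne--Lusztig character $R_T(\lambda)$, and the two automorphisms replace $\lambda$ by $\lambda^p$ and $\lambda^{-1}$.)

\begin{table}[ht]
\caption{Character degrees of $\GL_4(q)$.}\label{tab}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rll}
Row & $C_\Gamma(s)$ & $\chi_g(1)$\\\hline
1 & $\GL_4(q)$ & $1,\ q\Phi_3,\ q^2\Phi_4,\ q^3\Phi_3,\ q^6$\\
2 & $\GL_3(q)\times\GL_1(q)$ & $\{1,\ q\Phi_2,\ q^3\}\cdot\Phi_2\Phi_4$\\
3 & $\GL_1(q^3)\times\GL_1(q)$ & $Y$\\
4 & $\GL_1(q^4)$ & $X$\\
5 & $\GL_2(q^2)$ & $\{1,\ q^2\}\cdot\Phi_1^2\Phi_3$\\
6 & $\GL_2(q)^2$ & $\{1,\ q,\ q^2\}\cdot\Phi_3\Phi_4$\\
7 & $\GL_2(q)\times\GL_1(q)^2$ & $\{\Phi_2,\ q\Phi_2\}\cdot\Phi_3\Phi_4$\\
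8 & $\GL_2(q)\times\GL_1(q^2)$ & $\{\Phi_1,\ q\Phi_1\}\cdot\Phi_3\Phi_4$\\
9 & $\GL_1(q)^4$ & $\Phi_2^2\cdot\Phi_3\Phi_4$\\
10 & $\GL_1(q)^2\times\GL_1(q^2)$ & $\Phi_1\Phi_2\cdot\Phi_3\Phi_4$\\
11 & $\GL_1(q^2)^2$ & $\Phi_1^2\cdot\Phi_3\Phi_4$\\\hline
\end{tabular}
\end{table}

Let $m(g)$ be the order of the group of scalars $z$ for which $zg$ is conjugate to $g$. Taking determinants shows that $m(g)$ divides $d$. In rows 1--3, some eigenvalue of $g$ is the only one of its multiplicity in $\FF_q$, so $m(g)=1$. By (G2) and Lemma~\ref{clifford}(iii), $(\chi_g)_L$ is a sum of $m(g)$ distinct irreducible characters of degree $\chi_g(1)/m(g)$. They are trivial on a subgroup $Z_0\leq Z(L)$ if and only if $\det g$ is a $|Z_0|$th power in $\FF_q^\times$.

\begin{lemma}\label{arith}
Let $1<a\in\cd(H)$.
\begin{enumerate}
\item[(i)] $q^3<a\leq B<2q^6$.
\item[(ii)] If $a\neq q^6$, then $a$ is divisible by $\Phi_3$ or $\Phi_4$ and is not a prime power.
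\item[(iii)] If $q^3\mid a$, then $a\in\{q^3\Phi_3,\ q^3\Phi_2\Phi_4,\ q^6\}$.
\item[(iv)] The numbers $q\Phi_3$, $q^2\Phi_4$, $q^6$, $X$, $Y$ are degrees of $H$. The last three exceed $B/2$, so they have no proper multiple in $\cd(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{ineq}, $B/2<q^3\Phi_1^3$, and this is smaller than each of $q^6$, $X$, $Y$. We have $a=\chi_g(1)/m(g)$ for some $g$. In rows 1--3, $m(g)=1$. In the other rows, $m(g)\mid4$ and $\chi_g(1)\geq\Phi_1^2\Phi_3>4q^3$ is a multiple of the odd number $\Phi_3$. So (i), (iii) and the first part of (ii) can be read from the table. A prime power $a\neq q^6$ would be a power of some $\ell_i$ dividing $|H|$, and then $a\leq\Phi_i<q^3$, contrary to (i).

Unipotent elements $g$ give the degrees $q\Phi_3$, $q^2\Phi_4$, $q^6$. Elements of orders $\ell_4$ and $\ell_3$ lie in rows 4 and 3, respectively. Their orders are prime to $q-1$, so $\det g=1$ and $m(g)=1$. They give the degrees $X$ and $Y$.
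\end{proof}

\begin{lemma}\label{classes}
We have $(k(H)+1)\,b(H)^2<2|H|$.
\end{lemma}

\begin{proof}
The irreducible characters of $\PGL_4(q)$ are the $\chi_g$ with $\det g=1$. Each of the $m(g)$ constituents of $(\chi_g)_H$ lies under exactly $d/m(g)$ of them. Hence $d\,k(H)=\sum m(g)^2$, where the sum is over the classes of $\Gamma$ of determinant $1$.

We count these classes by their invariant factors. For the degree patterns $(4)$, $(1,3)$, $(2,2)$, $(1,1,2)$, $(1,1,1,1)$ there are at most $q^3$, $q(q-1)$, $2q$, $q-1$, $4$ classes, respectively. If $m(g)>1$, then $q$ is odd and $g$ is conjugate to $-g$, so every invariant factor is a polynomial in $x^2$. This leaves at most $q$ classes of pattern $(4)$ and two of pattern $(2,2)$. As $m(g)^2\leq16$, we obtain
\[
d(k(H)+1)\leq(q^3+q^2+2q+3)+15(q+2)+4\leq q^2(q+3).
\]
Now~\eqref{ineq} gives $d(k(H)+1)B^2<2q^6\Phi_1^3B=2d|H|$, and $b(H)\leq B$.
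\end{proof}

A character of degree $Y$ is used in \cite[Section~6]{NTW} to exclude graph automorphisms. The following choice excludes field automorphisms as well.

\begin{lemma}\label{eta}
For each $Z_0\leq Z(L)$, the group $L/Z_0$ has a faithful irreducible character of degree $Y$. Moreover, $H$ has an irreducible character of degree $Y$ whose stabilizer in $\Aut(H)$ is $\PGL_4(q)$.
\end{lemma}

\begin{proof}
Let $\omega\in\FF_{q^3}^\times$ have order $\Phi_3$. For $a\in\FF_q^\times$, let $g_a\in\Gamma$ have eigenvalues $a,\omega,\omega^q,\omega^{q^2}$. It lies in row 3 and has determinant $a$. So $\eta_a=(\chi_{g_a})_L$ is irreducible of degree $Y$, and its kernel is $Z(L)\cap\Ker\hat a$. Every subgroup of the cyclic group $Z(L)$ arises in this way.

The character $\eta_1\in\Irr(H)$ is fixed by $\PGL_4(q)$. The cosets of $\PGL_4(q)$ in $\Aut(H)$ are represented by $\sigma^j\tau^\epsilon$ with $0\leq j<f$ and $\epsilon\in\{0,1\}$ \cite[Theorem~2.5.12]{GLS}. Suppose that $\sigma^j\tau^\epsilon$ fixes $\eta_1$, and put $e=(-1)^\epsilon p^j$. By (G2) and (G3), $g_1^e$ is conjugate to $zg_1$ for a scalar $z$. Comparing eigenvalues in $\FF_q$ gives $z=1$. Hence $e\equiv q^i\pmod{\Phi_3}$ for some $i\in\{0,1,2\}$. Since $|e-q^i|<\Phi_3$, we have $e=q^i$, and so $j=\epsilon=0$.
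\end{proof}

\begin{lemma}\label{split}
Suppose that $q$ is odd.
\begin{enumerate}
\item[(i)] Some degree of $H$ is not of the form $\chi_g(1)/j$ with $g\in\Gamma$, $j\mid d$ and $j<d$.
\item[(ii)] If $Z_0$ is a proper subgroup of $Z(L)$, then $\cd(L/Z_0)\neq\cd(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in\{9,10,11\}$, let $D_i=c_i\Phi_3\Phi_4$ be the degree in row $i$. Suppose that $D_i/d=\chi_g(1)/j$ with $j\mid d$. Then $\ell_3\ell_4$ divides $\chi_g(1)$, so $g$ lies in one of rows 6--11. Thus $\chi_g(1)=c\,\Phi_3\Phi_4$ with $c\leq\Phi_2$ or $c\geq\Phi_1^2$. But $c=jc_i/d$, so $j<d$ would give
\[
\Phi_2<\Phi_1^2/4\leq c\leq\Phi_2^2/2<\Phi_1^2.
\]
Therefore $j=d$ and $c=c_i$, and $g$ lies in row $i$.

This has two consequences. First, (i) holds as soon as some $D_i/d$ is a degree of $H$. Second, for any $Z_0\leq Z(L)$, the number $D_i/d$ is a degree of $L/Z_0$ if and only if row $i$ contains an element $g$ with $m(g)=d$ whose determinant is a $|Z_0|$th power.

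\emph{Case $d=2$.} The element $\mathrm{diag}(1,-1,a,-a)$, with $a\neq0,\pm1$, shows that $D_9/2\in\cd(H)$. The elements of row 10 with $m(g)=2$ are those with characteristic polynomial $(x^2-a^2)(x^2-v)$, where $a\in\FF_q^\times$ and $v$ is a nonsquare. Their determinants $a^2v$ are nonsquares. So $D_{10}/2$ is a degree of $L$ but not of $H$, as observed in \cite[Lemma~3.5]{NTW}.

\emph{Case $d=4$.} Here $m(g)=4$ if and only if the characteristic polynomial of $g$ is $x^4-v$ for some $v\in\FF_q^\times$. Such an element lies in row 9 if $v$ is a fourth power, in row 11 if $v$ is any other square, and in row 4 otherwise. Now $\det g=-v$, and $-1$ is a square. So the determinant is a square in both rows 9 and 11, and is a fourth power in exactly one of them. Thus both $D_9/4$ and $D_{11}/4$ are degrees of $L$ and of $L/\{\pm1\}$, while exactly one is a degree of $H$.
\end{proof}

\section{The derived subgroup is perfect}\label{perfect}

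For the rest of the paper, $G$ is a group with $\cd(G)=\cd(H)$. We show that $G'=G''$ by a condensed form of the argument in \cite[Section~4]{NTW}. Suppose otherwise, and take $r$ and $t$ from Lemma~\ref{solvable}. By Lemma~\ref{arith}(iv), $t$ divides each of $q^6$, $X$, $Y$ that is prime to $r$.

If $r=p$, then $t$ divides $X$ and $Y$. So $t$ is prime to $p\ell_3\ell_4$, contrary to Lemma~\ref{arith}(ii).

If $r\neq p$, then $t$ divides $q^6$, and so $t=q^6$. Since $\gcd(q\Phi_3,q^2\Phi_4)=q$, one of the degrees $q\Phi_3$ and $q^2\Phi_4$ is prime to $r$. Hence some degree of $G$ is divisible by $q^6\Phi_3$ or $q^6\Phi_4$, contrary to Lemma~\ref{arith}(i).

\section{Identifying the chief factor}\label{simple}

Since $G'$ is perfect and nontrivial, $G$ has a chief factor $G'/M\cong S^n$ with $S$ nonabelian simple. Every degree of $S^n$ divides a degree of $H$.

\begin{proposition}\label{chief}
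We have $G'/M\cong H$.
\end{proposition}

This follows from the classification of finite simple groups and the three lemmas below. We count the Tits group as sporadic, and $A_5$ and $A_6$ as groups of Lie type. Choose $\theta\in\Irr(S)$ extending to $\Aut(S)$, of degree $a\geq3$, as follows.
\begin{itemize}
\item If $S=A_m$ with $m\geq7$, take $a=m-1$.
\item If $S$ is of Lie type in characteristic $r$, take the Steinberg character, which extends by~\cite{Feit}. Then $a=|S|_r$.
\item If $S$ is sporadic, then by~\cite{Atlas} we can take $a\leq1333$, except for $Ly$, the Baby Monster, $Fi_{24}'$, $O'N$ and the Monster. For these we take, respectively,
\begin{equation}\label{five}
a=2^4\cdot5\cdot31,\quad 3\cdot31\cdot47,\quad 13\cdot23\cdot29,\quad 2^6\cdot3^2\cdot19,\quad 47\cdot59\cdot71.
\end{equation}
\end{itemize}

\begin{lemma}\label{one}
We have $n=1$ and $a\in\cd(H)$.
\end{lemma}

\begin{proof}
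By Lemma~\ref{copies}, $na\in\cd(H)$, so $na>q^3\geq2197$. Also $a^n$ divides a degree of $H$, so $a^n<2q^6<2(na)^2$. If $n\geq3$, then $a^{n-2}<2n^2$ forces $n\leq5$ and $a<50$, contradicting $na>2197$.

If $n=2$, then $2a<3q^3<q^6$. So $\Phi_i$ divides $2a$ for some $i\in\{3,4\}$, and $|H|_{\ell_i}$ divides $a$. This is impossible because $a^2$ divides $|H|$.
\end{proof}

\begin{lemma}
The group $S$ is neither sporadic nor alternating of degree at least $7$.
\end{lemma}

\begin{proof}
We know that $a>q^3\geq2197$. If $S=A_m$, then the partition $(m-3,1^3)$ is not self-conjugate, and gives a degree $\binom a3>2a^2>2q^6$ of $S$. This contradicts Lemma~\ref{arith}(i).

If $S$ is sporadic, then $a$ is listed in~\eqref{five}, and is divisible by $\Phi_3$ or $\Phi_4$. Both of these are at least $170$. Moreover, $\Phi_3$ is a product of primes congruent to $1$ modulo $3$ and at most one factor $3$, while $\Phi_4$ is a product of primes congruent to $1$ modulo $4$ and at most one factor $2$. The only possibility left by~\eqref{five} is $q^2+1=13\cdot29$, and $376$ is not a square.
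\end{proof}

\begin{lemma}
If $S$ is of Lie type, then $S\cong H$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{one} and~\ref{arith}(ii), $S$ has characteristic $p$ and $|S|_p=q^6$. Let $u$ be the field parameter of $S$, and write $|S|_p=u^N$. The usual formula \cite{Atlas} expresses the order of the simply connected version of $S$ as $u^N$ times a product of cyclotomic polynomials in $u$. This order has the same prime divisors as $|S|$. We claim that if the $i$th cyclotomic polynomial occurs in the product, then
\begin{equation}\label{test}
2N/i\ \text{ is an integer and }\ 2N/i\geq3.
\end{equation}

Write $u^i=p^e$, so that $2N/i=12f/e$. The claim is clear if $e\leq2$. It is also clear if $p^e=2^6$, since then $f\geq4$. Otherwise $p$ has order $e$ modulo some prime $\ell$, and $\ell$ divides $|S|$. By the It\^o--Michler theorem~\cite{Michler}, every prime divisor of the order of a nonabelian simple group divides one of its degrees. So $\ell$ divides $|H|$. Hence $e$ divides $3f$ or $4f$, which proves~\eqref{test}.

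We apply~\eqref{test} to each family.

(i) $S=\PSL_m(u)$, with $2N=m(m-1)$. Taking $i=m$ gives $m\geq4$. Then $i=m-2$ gives $m-2\mid2$. So $m=4$ and $u=q$, as desired.

(ii) $S=\PSU_m(u)$, $m\geq3$, with $2N=m(m-1)$. Taking $i=6$ gives $m\geq5$. Now take $i=m-2$ if $m$ is even, and $i=2(m-2)$ if $m$ is odd. We get $m-2\mid2$, a contradiction.

(iii) $S=\mathrm{PSp}_{2m}(u)$ or $\Omega_{2m+1}(u)$, $m\geq2$, with $N=m^2$. Taking $i=2m$ gives $m\geq3$. Then $i=2m-2$ gives $m-1\mid m^2$, a contradiction.

(iv) $S=\mathrm P\Omega^\pm_{2m}(u)$, $m\geq4$, with $N=m(m-1)$. Taking $i=2m-4$ gives $m-2\mid2$, so $m=4$.

(v) For each exceptional type other than $F_4$, the value of $i$ below violates~\eqref{test}.
\[
\begin{array}{c|ccccccccc}
 &{}^2B_2&{}^2G_2&G_2&{}^3D_4&{}^2F_4&E_6&{}^2E_6&E_7&E_8\\\hline
N&2&3&6&12&12&36&36&63&120\\
i&4&6&6&12&12&5&10&10&14
\end{array}
\]

It remains to exclude $\mathrm P\Omega_8^+(u)$ and $\mathrm P\Omega_8^-(u)$ with $q=u^2$, and $F_4(u)$ with $q=u^4$. By \cite[\S\S13.8--13.9]{Carter}, they have unipotent characters of degrees
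\[
u^7(u^2+1)^2,\qquad u^7(u^4+1),\qquad \tfrac12u^{13}(u^3+1)^2(u^4+1),
\]
respectively. Each is a multiple of $q^3$ and is not a power of $p$. By Lemma~\ref{arith}(iii), it must divide $q^3\Phi_3$ or $q^3\Phi_2\Phi_4$. Its $p$-part is too large for this unless $S=F_4(2)$ and $q=16$. In that case the degree is a multiple of $81$, which divides neither $\Phi_3=273$ nor $\Phi_2\Phi_4=17\cdot257$.
\end{proof}

\section{$G'$ is quasisimple and $G/Z(G)\leq\PGL_4(q)$}\label{auto}

The group $G'$ is perfect, $G'/M\cong H$, and $b(G')\leq b(G)=b(H)$. By Lemmas~\ref{key} and~\ref{classes}, $M=Z(G')$. Since $L$ is the universal covering group of $H$ \cite[\S6.1]{GLS}, we may write
\[
G'=L/Z_0\quad\text{with }Z_0\leq Z(L).
\]
As $G'$ is quasisimple, its automorphisms are determined by their action on $H$. So, with $C=C_G(G')$, we have $H\leq G/C\leq\Aut(H)$.

No proper multiple of $Y$ is a degree of $G$, so every irreducible character of $G'$ of degree $Y$ extends to $G$. We apply this to the two characters in Lemma~\ref{eta}. Let $\chi$ extend the faithful one. By Schur's lemma, $C$ acts by scalars in a representation affording $\chi$. Hence $[C,G]\leq G'\cap\Ker\chi=1$, that is, $C=Z(G)$. The second character is $G$-invariant, and therefore
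\[
H\leq G/Z(G)\leq\PGL_4(q).
\]

\section{Completion of the proof}\label{final}

If $q$ is even, then $L=H=\PGL_4(q)$, and section~\ref{auto} already gives $G=G'\times Z(G)$ with $G'\cong H$. So let $q$ be odd. Let $e$ be the index of $G/Z(G)$ in $\PGL_4(q)$, a divisor of $d$.

Take $\chi\in\Irr(G)$. Since $G/G'Z(G)$ is cyclic, the restriction of $\chi$ to $G'Z(G)$ is multiplicity-free. As $Z(G)$ acts by scalars, so is the restriction to $G'$. Thus $\chi_{G'}$ is the sum of one $G$-orbit on $\Irr(G')$. This orbit lies in the set of constituents of $(\chi_g)_L$ for some $g\in\Gamma$. The cyclic group $\PGL_4(q)/H$ is transitive on that set, and $G$ acts through its subgroup of index $e$. So the $G$-orbits on the set have equal length, and their number $j$ divides $e$. We conclude that every degree of $G$ has the form
\[
\chi(1)=\chi_g(1)/j\quad\text{with }j\mid e.
\]

Lemma~\ref{split}(i) now forces $e=d$, that is, $G=G'Z(G)$. Consequently $\cd(L/Z_0)=\cd(G)=\cd(H)$, and $Z_0=Z(L)$ by Lemma~\ref{split}(ii). Hence $G'\cong H$ and $G=G'\times Z(G)$. This proves Theorem~\ref{main}.\qed

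\end{document}
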